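\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\coker}{coker}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes_{#1}}}
\newcommand*{\Ptens}{\widehat\otimes}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Strictly flat cyclic modules]%
{Strictly flat cyclic modules\\ and approximate identities:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a closed left ideal in the unitization $A_+$ of an Arens-Michael
algebra $A$. Pirkovskii proved that tensoring with the completion of $A_+/I$
is exact precisely when $I$ has a right locally bounded approximate identity.
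We give a short elementary proof. One direction is a single estimate, and the
other follows by applying exactness to a direct sum of graphs of multiplication
operators. No dual spaces or inverse limits are involved, and the Banach algebra
criterion of Helemskii and Sheinberg is obtained as a special case rather than
assumed. The same proof characterizes strictly flat cyclic modules over all
Fr\'echet algebras, locally $m$-convex or not.
\end{abstract}
\maketitle

\section{Introduction}

A cyclic module $R/I$ over a unital ring $R$ is flat if and only if every finite
subset of the left ideal $I$ has a common right unit in $I$. This is a case of
Villamayor's criterion (see \cite[Proposition 2.2]{Chase}). Its counterpart for
Banach modules, which underlies the homological approach to amenability, is due
to A.~Ya.~Helemskii and M.~V.~Sheinberg \cite{Hel_period,Hel_Shein}; see also
\cite[VII.1]{X1}. The terms used below are explained in
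Section~\ref{sect:prelim}.

\begin{theorem}[Helemskii, Sheinberg]
\label{thm:HS}
For a Banach algebra $A$ and a closed left ideal $I$ of $A_+$, the Banach module
$A_+/I$ is strictly flat if and only if $I$ has a right bounded approximate
identity (b.a.i.).
\end{theorem}

A.~Yu.~Pirkovskii discovered that this statement fails for Fr\'echet algebras,
and that it can be repaired by weakening the boundedness requirement. The
following is the main result of his paper
\cite[Theorem 7.2 and Corollary 7.3]{Pir}.

\begin{theorem}[Pirkovskii]
\label{thm:main}
Suppose that $A$ is an Arens-Michael algebra, $I$ is a closed left ideal of
$A_+$, and $X$ is the completion of $A_+/I$. These assertions are equivalent:
\begin{enumerate}
\item $I$ has a right locally b.a.i.;
\item $(\,\cdot\,)\ptens{A}X$ takes exact pairs of right $A$-$\Ptens$-modules
to exact pairs of complete locally convex spaces;
\item $(\,\cdot\,)\ptens{A}X$ takes exact pairs of right Banach $A$-modules
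to exact pairs of Banach spaces.
\end{enumerate}
When $A$ is also a Fr\'echet algebra, one may add to the list:
\begin{enumerate}
\setcounter{enumi}{3}
\item $X=A_+/I$ is a strictly flat Fr\'echet $A$-module.
\end{enumerate}
\end{theorem}

The only proof of Theorem~\ref{thm:main} that we know of has two layers.
In \cite{Pir}, the algebra, the ideal, the modules and their quotients are
represented as inverse limits of Banach objects, and both directions are reduced
to Theorem~\ref{thm:HS}. That theorem rests in turn on the duality between flat
and injective modules. To obtain a b.a.i., one finds a right identity in the
bidual of $I$, approximates it in the weak$^*$ topology, and passes to convex
combinations. The quantitative version in Nemesh's recent book
\cite[Section 2.1]{Nemesh} is also proved by way of dual modules and weak
approximate identities.

Our purpose is to remove both layers. Exactness of $(\,\cdot\,)\ptens{A}X$ says
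that, for a vector $z$ in a closed submodule $Z\subset Y$, the distance from $z$
to $Z\cdot I$ is controlled by its distance to $Y\cdot I$. Given
$a_1,\dots,a_n\in I$, take
\[
Y=A_+^{\,n+1},\qquad z=(1,a_1,\dots,a_n),\qquad Z=z\cdot A_+ .
\]
The distance from $z$ to $Y\cdot I$ is at most the size of $1$, however large or
numerous the $a_k$ are. Hence, for some $b\in I$, the vector
\[
z-z\cdot b=(1-b,\ a_1-a_1b,\ \dots,\ a_n-a_nb)
\]
has controlled size. A direct sum makes the control uniform, and rescaling the
$a_k$ then shows that these elements $b$ are the required approximate units.

Section~\ref{sect:prelim} fixes the terminology, and Section~\ref{sect:tens}
translates exactness into the inequality between distances.
In Section~\ref{sect:main} we prove Theorem~\ref{thm:main} and observe that
local $m$-convexity matters only for assertion~(iii)
(Theorem~\ref{thm:general}). Section~\ref{sect:example} shows that it is really
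needed there.

Several ingredients are not new. Lemma~\ref{lemma:dist} restates two formal
properties of the tensor product \cite[Propositions 3.1 and 3.3]{Pir}; we
include their proof, which uses the universal property as in \cite{Pir}.
Estimating a distance by multiplying by $1-b$ is the customary use of an
approximate identity, and making a constant uniform by a direct sum is a standard
device. Podara \cite{Podara} showed that a right b.a.i.\ in $I$ implies strict
flatness over any Fr\'echet algebra (see \cite[Section 1]{Pir}). Our contribution
is the argument for necessity outlined above, which may be seen as a quantitative
form of the ring-theoretic criterion. We have not found this argument, or
Theorem~\ref{thm:general}, in the literature.

\section{Preliminaries}
\label{sect:prelim}

Our definitions are those of \cite{Pir}. All spaces are over $\CC$, and $E^\sim$
is the Hausdorff completion of a locally convex space $E$. For a seminorm $q$ on
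$E$ and a subspace $M\subset E$, put
\[
d_q(y,M)=\inf\{q(y-m): m\in M\}.
\]
As $q$ ranges over the continuous seminorms, the functions $d_q(\,\cdot\,,M)$
define the topology of $E/M$. In a normed space we simply write $d$.

A {\em $\Ptens$-algebra} $A$ is a complete Hausdorff locally convex algebra whose
product is jointly continuous; every Fr\'echet algebra is one. Its unitization
is $A_+=A\oplus\CC 1$. If submultiplicative seminorms define the topology of $A$,
then $A$ is an {\em Arens-Michael algebra}. In that case so is $A_+$, as one sees
by setting $p(a+\lambda 1)=p(a)+|\lambda|$.

An {\em $A$-$\Ptens$-module} is a complete Hausdorff locally convex space with a
jointly continuous action of $A$. It is a Banach or Fr\'echet module if the
underlying space is of that type. Thus, for each continuous seminorm $q$ on a
right $A$-$\Ptens$-module $Y$, there are continuous seminorms $r$ on $Y$ and $p$
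on $A_+$ with
\begin{equation}
\label{joint}
q(y\cdot a)\le r(y)\,p(a)\qquad (y\in Y,\ a\in A_+).
\end{equation}
We write $Y\cdot I$ for the linear span, without closure, of the products
$y\cdot a$ with $y\in Y$ and $a\in I$. For a left $A$-$\Ptens$-module $X$, the
complete space $Y\ptens{A}X$ is characterized by its universal property
\cite[II.4]{X1}: continuous linear maps from it to a complete space $E$
correspond to jointly continuous bilinear maps $\Phi\colon Y\times X\to E$ that
are {\em balanced}, i.e., satisfy $\Phi(y\cdot a,x)=\Phi(y,a\cdot x)$.

A sequence $Z\xrightarrow{i}Y\xrightarrow{\pi}W$ of complete spaces or of
$\Ptens$-modules is an {\em exact pair} if $i=\ker\pi$ and $\pi=\coker i$.
Here the kernel of $\pi$ is the subspace $\pi^{-1}(0)$, and the cokernel of $i$
is $(Y/i(Z))^\sim$. So the pair is exact if and only if $\pi=\coker i$ and $i$ is
a topological embedding. Up to isomorphism, the exact pairs are therefore
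\[
Z\hookrightarrow Y\to (Y/Z)^\sim\qquad(Z\text{ closed in }Y).
\]
For Banach and Fr\'echet spaces these are the ordinary short exact sequences, by
the Open Mapping Theorem. A left Fr\'echet module $X$ over a Fr\'echet algebra $A$
is {\em strictly flat} if $(\,\cdot\,)\ptens{A}X$ preserves the exactness of all
short exact sequences of right Fr\'echet modules. In Theorem~\ref{thm:HS} the
same definition is used with ``Banach'' in place of ``Fr\'echet''.

\begin{definition}[{\cite[Definition 6.1]{Pir}}]
A topological algebra $I$ has a {\em right locally b.a.i.}\ if to every
$0$-neighborhood $U\subset I$ there corresponds $C>0$ with this property: given a
finite set $F\subset I$, some $b\in CU$ satisfies $a-ab\in U$ for all $a\in F$.
\end{definition}

Let $I$ be a left ideal of $A_+$. We may replace $F$ by $\eps^{-1}F$ in the
definition, and $|p(b)-p(1-b)|\le p(1)$ for any seminorm $p$. Hence $I$ has a
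right locally b.a.i.\ if and only if, for each continuous seminorm $p$ on $A_+$,
there is $C>0$ such that the inequalities
\begin{equation}
\label{lbai}
p(1-b)\le C,\qquad p(a-ab)\le\eps\quad(a\in F)
\end{equation}
have a solution $b\in I$ for every finite $F\subset I$ and every $\eps>0$.
If $A$ is an Arens-Michael algebra, it suffices to check this for
submultiplicative $p$, since multiples of these dominate all continuous
seminorms.

\section{The projective tensor product and distances}
\label{sect:tens}

Let $A$ be a $\Ptens$-algebra, $I$ a closed left ideal of $A_+$, and
$X=(A_+/I)^\sim$.

\begin{lemma}
\label{lemma:dist}
For right $A$-$\Ptens$-modules $Y$ there is a natural isomorphism
$Y\ptens{A}X\cong(Y/Y\cdot I)^\sim$. If $Z\subset Y$ is a closed submodule and
$W=(Y/Z)^\sim$, then the pair
\begin{equation}
\label{pair}
Z\ptens{A}X\to Y\ptens{A}X\to W\ptens{A}X
\end{equation}
is exact if and only if for each continuous seminorm $q$ on $Y$ there is a
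continuous seminorm $q'$ on $Y$ such that
\begin{equation}
\label{dist}
d_q(z,Z\cdot I)\le d_{q'}(z,Y\cdot I)\qquad(z\in Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be a complete space. The formulas
\[
f(y)=\Phi(y,1+I),\qquad \Phi(y,a+I)=f(y\cdot a)
\]
match the jointly continuous balanced maps $\Phi\colon Y\times X\to E$ with the
continuous linear maps $f\colon Y\to E$ that vanish on $Y\cdot I$.
(By \eqref{joint}, the second formula defines a jointly continuous map on
$Y\times(A_+/I)$, and this extends uniquely to $Y\times X$.)
The isomorphism follows.

The image of $Y\cdot I$ is dense in $W\cdot I$. Consequently, continuous linear
maps $W\ptens{A}X\to E$ correspond to those $f$ that vanish on $Z$ as well as on
$Y\cdot I$. This says that the second arrow of \eqref{pair} is the cokernel of
the first. So \eqref{pair} is exact if and only if
$(Z/Z\cdot I)^\sim\to(Y/Y\cdot I)^\sim$ is a topological embedding, that is,
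each defining seminorm of the domain is dominated by the pullback of a continuous
seminorm of the target. Such an inequality can be checked on the dense image of
$Z$, where it reads \eqref{dist}.
\end{proof}

\section{Strictly flat cyclic modules}
\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\mathrm{(i)}\Longrightarrow\mathrm{(ii)}$.
Let $Z\subset Y$ be a closed submodule and $q$ a continuous seminorm on $Y$.
Choose $r,p$ as in \eqref{joint}, and then $C$ as in \eqref{lbai}.
Take $z\in Z$ and $w=\sum_{k=1}^n y_k\cdot a_k$, where $y_k\in Y$ and $a_k\in I$.
If $b\in I$ solves \eqref{lbai} for $F=\{a_1,\dots,a_n\}$ and $\eps>0$, then
\[
\begin{split}
q(z-z\cdot b)&=q\Bigl((z-w)\cdot(1-b)+\sum_k y_k\cdot(a_k-a_kb)\Bigr)\\
&\le C\,r(z-w)+\eps\sum_k r(y_k).
\end{split}
\]
Since $z\cdot b\in Z\cdot I$ and $\eps$ is arbitrary,
$d_q(z,Z\cdot I)\le C\,r(z-w)$. Taking the infimum over $w$ gives \eqref{dist}
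with $q'=Cr$.

\smallskip
$\mathrm{(ii)}\Longrightarrow\mathrm{(iii)}$ and, for a Fr\'echet algebra,
$\mathrm{(ii)}\Longrightarrow\mathrm{(iv)}\Longrightarrow\mathrm{(iii)}$.
Each step only restricts the class of modules. Note that
$Y\ptens{A}X\cong(Y/Y\cdot I)^\sim$ is a Banach or Fr\'echet space whenever
$Y$ is.

\smallskip
$\mathrm{(iii)}\Longrightarrow\mathrm{(i)}$.
Fix a continuous submultiplicative seminorm $p$ on $A_+$. Let $B$ be the Banach
algebra $(A_+,p)^\sim$, viewed as a right Banach $A$-module, and let $\bar a$
denote the image in $B$ of $a\in A_+$. For each finite set $F\subset I$, give
$Y_F=B\oplus B^F$ the maximum norm, and put
\[
z_F=\bigl(\bar 1,(\bar a)_{a\in F}\bigr),\qquad
Z_F=z_FB=\bigl\{\bigl(x,(\bar ax)_{a\in F}\bigr):x\in B\bigr\}.
\]
As the graph of a continuous morphism, $Z_F$ is a closed submodule of $Y_F$.
Let $Z\subset Y$ be the $\ell^\infty$-sums of the modules $Z_F\subset Y_F$ over
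all $F$. By (iii) and Lemma~\ref{lemma:dist}, there is $K>0$ such that
$d(z,Z\cdot I)\le K\,d(z,Y\cdot I)$ for all $z\in Z$. Regarding $Y_F$ as a
summand of $Y$, we get
\begin{equation}
\label{key}
d(z_F,Z_F\cdot I)\le d(z_F,Z\cdot I)\le K\,d(z_F,Y\cdot I)\le K\,p(1).
\end{equation}
The first inequality holds because the projection $Z\to Z_F$ is a contractive
morphism. The last holds because
$z_F-(\bar 1,0)=\sum_{a\in F}e_a\cdot a\in Y\cdot I$, where $e_a\in Y_F$ has
$\bar 1$ in position $a$ and zeros elsewhere.

Since $z_F\cdot A_+$ is dense in $Z_F$ and $I$ is a left ideal, the subspace
$\{z_F\cdot b:b\in I\}$ is dense in $Z_F\cdot I$. So, with $C=Kp(1)+1$, some
$b\in I$ satisfies $\|z_F-z_F\cdot b\|\le C$. In coordinates,
\[
p(1-b)\le C,\qquad p(a-ab)\le C\quad(a\in F).
\]
The constant $C$ does not depend on $F$. Replacing $F$ by $(C/\eps)F$, we
obtain \eqref{lbai}.
\end{proof}

\begin{remark}
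If $A$ is a Banach algebra and $p$ is the norm of $A_+$, then solutions of
\eqref{lbai}, indexed by the pairs $(F,\eps)$, form a right b.a.i.\ in $I$.
Conversely, a right b.a.i.\ supplies such solutions. Thus
$\mathrm{(i)}\iff\mathrm{(iii)}$ contains Theorem~\ref{thm:HS}.
\end{remark}

Submultiplicativity served only to make $Y$ a Banach module. Without it, the
argument gives the following extension.

\begin{theorem}
\label{thm:general}
Assertions {\upshape (i)} and {\upshape (ii)} of Theorem~\ref{thm:main} are
equivalent for every $\Ptens$-algebra $A$. For every Fr\'echet algebra $A$, they
are also equivalent to {\upshape (iv)}.
\end{theorem}

\begin{proof}
The proofs of
$\mathrm{(i)}\Longrightarrow\mathrm{(ii)}\Longrightarrow\mathrm{(iv)}$
need no change. For the converses, define $Y_F$, $z_F$ and $Z_F$ as before, but
with $B=A_+$. Let $Y$ consist of the elements of $\prod_F Y_F$ whose coordinates
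form a bounded subset of $A_+$, and let $Z=Y\cap\prod_F Z_F$. For each continuous
seminorm $p$ on $A_+$, let $p_\infty(y)$ be the supremum of $p$ over the
coordinates of $y$. With these seminorms $Y$ is a right $A$-$\Ptens$-module,
metrizable if $A$ is, and $Z$ is a closed submodule.

Assume (ii), or (iv) in the Fr\'echet case. By Lemma~\ref{lemma:dist}, for each
$p$ there is a continuous seminorm $p'$ on $A_+$ such that \eqref{dist} holds
with $q=p_\infty$ and $q'=p'_\infty$. The chain \eqref{key} becomes
$d_{p_\infty}(z_F,Z_F\cdot I)\le p'(1)$, and \eqref{lbai} follows as before, with
$C=p'(1)+1$.
\end{proof}

\section{A counterexample}
\label{sect:example}

We finish by showing that (iii) cannot be included in
Theorem~\ref{thm:general}. Let $L^\omega=\bigcap_{n\ge1}L^n[0,1]$ be the algebra
of Arens \cite{Arens}, with the pointwise product and the norms $\|\cdot\|_n$.
H\"older's inequality makes it a Fr\'echet algebra. Consider the Fr\'echet
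algebra and closed ideal
\[
A=L^\omega[t]/(t^2)=L^\omega\oplus tL^\omega,\qquad I=tL^\omega\subset A_+.
\]

\begin{prop}
For these $A$ and $I$, assertion {\upshape (iii)} of Theorem~\ref{thm:main} is
true and assertion {\upshape (i)} is false.
\end{prop}

\begin{proof}
Since $I\ne0$ and $I^2=0$, (i) is false. Let $Y$ be a right Banach $A$-module.
By \eqref{joint}, there are $c$ and $n$ with
$\|y\cdot f\|\le c\|y\|\,\|f\|_n$ for all $y\in Y$ and $f\in L^\omega$.
The indicator function of any sufficiently short interval therefore acts on $Y$
as an idempotent of norm less than $1$, hence as zero. The identity of $A$ is a
finite sum of such functions, so $Y\cdot A=0$. Thus \eqref{dist} holds with
$q'=q$ for every closed submodule $Z\subset Y$, which proves (iii).
\end{proof}

\begin{thebibliography}{9}
\bibitem{Arens}
Arens, R.
{\em The space $L^\omega$ and convex topological rings}.
Bull. Amer. Math. Soc. \textbf{52} (1946), 931--935.
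\bibitem{Chase}
Chase, S. U.
{\em Direct products of modules}.
Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.
\bibitem{Hel_period}
Helemskii, A. Ya.
{\em A periodic product of modules over Banach algebras}.
Functional Anal. Appl. \textbf{5} (1971), 84--85.
\bibitem{X1}
Helemskii, A. Ya.
{\em The Homology of Banach and Topological Algebras}.
Kluwer, Dordrecht, 1989.
\bibitem{Hel_Shein}
Helemskii, A. Ya.; Sheinberg, M. V.
{\em Amenable Banach algebras}.
Functional Anal. Appl. \textbf{13} (1979), 32--37.
\bibitem{Nemesh}
Nemesh, N.
{\em Metric and Topological Homology. Projectivity, Injectivity and Flatness}.
Preprint arXiv:2203.09765 (2022).
\bibitem{Pir}
Pirkovskii, A. Yu.
{\em Flat cyclic Fr\'echet modules, amenable Fr\'echet algebras, and approximate
identities}.
Homology Homotopy Appl. \textbf{11} (2009), no.~1, 81--114.
Statement numbers refer to arXiv:math/0610528.
\bibitem{Podara}
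Podara, C. P.
{\em On strictly flat Fr\'echet modules}.
Topological Algebras and Applications, Contemp. Math. \textbf{427},
Amer. Math. Soc., Providence, RI, 2007.
\end{thebibliography}
\end{document}
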